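\documentclass{amsart}

\newcommand{\eb}[1]{{\rm E}_1(#1)}
\newcommand{\eh}[1]{{\rm E}_1^h(#1)}
\newcommand{\peb}[1]{\overline{{\rm E}_1(#1)}^{p.n.}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\,\overline{\otimes}\,}
\newcommand{\re}{{\rm Re}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Elementary complete contractions]{Norm approximation by elementary complete contractions on von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a von Neumann algebra with separable predual and no type I part. Every ideal preserving complete contraction on $M$ is a point norm limit of elementary complete contractions if and only if $M$ is injective and has no type II factor as a direct summand. So this property does not imply nuclearity, even for finite algebras, and it does not pass to quotients. On the hyperfinite II$_1$ factor, which lacks the property, the approximable maps are determined.
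\end{abstract}

\maketitle

\section{Introduction and notation}

An {\em elementary operator} $x\mapsto\sum_{j=1}^{\ell}a_j^*xb_j$ on a C$^*$-algebra leaves every ideal invariant (ideals are two-sided and norm closed unless stated otherwise). Following Magajna \cite{Ma}, we say that the algebra has the {\em elementary completely contractive approximation property} (ECCAP) if every ideal preserving complete contraction on it is a point norm limit of elementary complete contractions. Magajna proved that nuclear algebras have the ECCAP and that the Calkin algebra does not. He posed the problem of characterizing the algebras with the ECCAP, asked whether they must be nuclear, and left open whether the property passes to quotients. Kirchberg and R\o rdam had raised the nuclearity question for completely positive maps \cite[Question 4.4]{KR}.

Here we solve the characterization problem for von Neumann algebras with separable predual that are factors or have no type I part. For the point weak* topology the corresponding answer is injectivity, by work of Chatterjee and Smith \cite{CS}. For the norm topology the answer is different (Theorem \ref{main}):

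\smallskip
{\em An algebra with no type I part has the ECCAP exactly when it is injective and none of its direct summands is a type II factor. A factor has the ECCAP exactly when it is finite dimensional, or injective and of type III.}
\smallskip

Thus the hyperfinite II$_1$ factor $R$ does not have the ECCAP, whereas $L^\infty[0,1]\vt R$ does. Both of Magajna's questions, and that of Kirchberg and R\o rdam, have negative answers. We do not obtain a characterization among all C$^*$-algebras, and type I algebras such as $\prod_N{\rm M}_N$ remain undecided.

Norm approximation of {\em nuclear} maps by inner ones is well understood \cite{KP}, \cite{KR}, \cite{Ma}, and theorems of Voiculescu type in factors can be found in \cite{CGNN}, \cite{GN}, \cite{HMS}. In our setting neither the domain nor the map is assumed to be nuclear. We therefore have to combine infinitely many weak approximants into a single operator of finite length. In type II, whether this is possible depends on what the map does to elements with small support.

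In Section 2 we make this precise. We describe the point norm closure of the elementary complete contractions on an injective II$_1$ algebra, and we show that a diffuse centre forces the required condition on all ideal preserving maps. Section 3 treats type III, where length one suffices. Section 4 gives the obstructions and completes the classification.

Throughout, $M$ is a von Neumann algebra with centre $Z$. Its predual is separable, except in Proposition \ref{semifinite}. A bounded ideal preserving map on $M$ commutes with multiplication by central projections, so it is $Z$-linear. For columns $a,b\in M^\ell$ we write $a^*xb=\sum a_j^*xb_j$ and $\|a\|=\|\sum a_j^*a_j\|^{1/2}$, and we call $\ell$ the length. Let $\eb{M}$ be the set of elementary complete contractions, and $\eh{M}$ the convex set of maps $x\mapsto a^*xb$ with contractive columns $a,b$. These two sets have the same point norm closure $\peb{M}$ \cite[proof of Proposition 3.1]{Ma}.

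Maps act on tuples entrywise. For $x,y\in M^n$ we write $y\prec x$ if $y$ lies in the weak* closure of $\{\psi(x):\psi\in\eh{M}\}$. The result of Chatterjee and Smith (\cite{CS}, see \cite[Section 1]{Ma}) will be used in the following form:
\begin{equation}\label{cs}
\mbox{if $M$ is injective and $\phi$ is a $Z$-linear complete contraction, then }\phi(x)\prec x.
\end{equation}

We put $q^\perp=1-q$ and denote spectral projections by $1(h>\lambda)$. Given a faithful normal semifinite trace $\tau$, the singular numbers of $x$ are
$$\mu_t(x)=\inf\{\lambda\geq0:\ \tau(1(|x|>\lambda))\leq t\}.$$
Thus $\mu_t(x)\leq\eps$ means that $\|xp^\perp\|\leq\eps$ for a projection $p$ with $\tau(p)\leq t$. Also $\mu_{s+t}(x+y)\leq\mu_s(x)+\mu_t(y)$ and $\|x\|_1=\int_0^\infty\mu_t(x)\,dt$; see \cite{FK}. Standard facts on operator algebras are taken from \cite{BO} and \cite{T}, and the structure of injective algebras from \cite{C}.

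\section{Approximation by elementary operators and traces}

In this section $M$ is injective and of type II, with a faithful normal semifinite trace $\tau$. Our criterion says that weak* approximability must survive the removal of any small corner, up to an error on a proportionally small projection.

\begin{theorem}\label{criterion}
Suppose that $\tau(1)<\infty$. For a complete contraction $\phi$ on $M$ the following are equivalent:

(i) $\phi\in\peb{M}$.

(ii) For every tuple of contractions $x\in M^n$ and every $\eps>0$ there is $C\geq1$ such that, for each projection $q\in M$, some $y'\prec q^\perp xq^\perp$ satisfies
$$\mu_{C\tau(q)}(\phi(x_i)-y_i')\leq\eps\qquad(i=1,\ldots,n).$$
\end{theorem}

\begin{proof}
Assume (i), and take $\psi\in\eh{M}$, of length $\ell$ say, with $\|\psi(x_i)-\phi(x_i)\|\leq\eps$. The support of $\psi(x_i-q^\perp x_iq^\perp)=\psi(qx_i+q^\perp x_iq)$ has trace at most $2\ell\tau(q)$. So (ii) holds with $C=2\ell$ and $y'=\psi(q^\perp xq^\perp)$. The converse is the case $e=1$ of Proposition \ref{finite} below.
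\end{proof}

Fix $n$ and $\eps\in(0,1)$. Fix also an integer $L\geq2/\sqrt{\eps}$, and put $K=8n+4$ and $\theta=1/(2K+2)$. Let $e$ be a projection, and let $x\in M^n$ and $y\in(eMe)^n$ be tuples of contractions.

Suppose that $(d_m)_{m\geq0}$ are orthogonal projections with sum $e$ for which $y$ is {\em tridiagonal}, that is, $d_my_id_{m'}=0$ for $|m-m'|>1$. For $k\geq0$ define
$$e_k=\sum_{|m-kL|<L}d_m,\qquad f_k=\sum_{|m-kL|<L}\cos\frac{\pi(m-kL)}{2L}\;d_m.$$
Slowly varying partitions of this kind are familiar from \cite{Ar}.

\begin{lemma}\label{glue}
We have $\sum f_k^2=e$ and $\|y_i-\sum f_ky_if_k\|\leq\eps$.

Suppose further that $a_k,b_k\in M^\ell$ are contractive columns such that $\|e_k(a_k^*x_ib_k-y_i)e_k\|\leq\delta$ and
\begin{equation}\label{cross}
e_kc^*wc'e_l=0\quad\mbox{for }l\geq k+3,\ c\in\{a_k,b_k\},\ c'\in\{a_l,b_l\},\ w\in\{1,x_i,x_i^*\}.
\end{equation}
Then there are contractive columns $a,b\in M^{3\ell}$ with $\|a^*x_ib-y_i\|\leq\delta+\eps$ for all $i$.
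\end{lemma}

\begin{proof}
The coefficients of $d_m$ in $f_0,f_1,\ldots$ form a unit vector, and the vectors for $m$ and $m+1$ have inner product $\cos(\pi/2L)$. Hence $\sum f_k^2=e$, and $y_i-\sum f_ky_if_k$ is $1-\cos(\pi/2L)$ times the off-diagonal part of $y_i$. Its norm is at most $\pi^2/(4L^2)\leq\eps$.

Form $a$ by stacking the three columns $\sum_{k\equiv j\ ({\rm mod}\ 3)}a_kf_k$, and form $b$ likewise. By (\ref{cross}) the terms of each sum have orthogonal ranges. So the sums converge strongly and $a,b$ are contractive. By (\ref{cross}) and its adjoint, $a^*x_ib=\sum f_ka_k^*x_ib_kf_k$, which is within $\delta$ of $\sum f_ky_if_k$.
\end{proof}

The next lemma produces such decompositions around prescribed small projections.

\begin{lemma}\label{chain}
Let $\tau(e)=1$, and let $p_m\leq e$ $(m\geq1)$ be projections with $\tau(p_m)\leq n\theta^m$. For $1\leq m<m'$ let $W(m,m')\subseteq eMe$ have at most $K$ elements, with $W(m,m+1)=\{e,y_i,y_i^*:i\leq n\}$. Then there are projections $r_m\leq e$, decreasing to $0$, such that
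$$p_m\leq r_m,\qquad\tau(r_m)\leq2n\theta^m,\qquad wr_{m'}=r_mwr_{m'}\quad(w\in W(m,m')).$$
If we put $r_m=e$ for $m\leq0$, then $y$ is tridiagonal for $d_m=r_m-r_{m+1}$, and
\begin{equation}\label{position}
e_k\leq r_{(k-1)L}-r_{(k+1)L}.
\end{equation}
\end{lemma}

\begin{proof}
Let $r_m$ be the supremum of the range projections of all products $w_1\cdots w_sp_{m_s}$, where $s\geq0$, $m=m_0<\cdots<m_s$ and $w_j\in W(m_{j-1},m_j)$. At most $(K+1)^j$ of these products have $m_s=m+j$. Hence
$$\tau(r_m)\leq\sum_{j\geq0}(K+1)^jn\theta^{m+j}=2n\theta^m.$$
The other assertions follow directly from the definition.
\end{proof}

\begin{proposition}\label{finite}
Let $\tau(e)<\infty$ and $C\geq1$. Assume that for each projection $q\in M$ of finite trace there is $y'\prec q^\perp xq^\perp$ with $\mu_{C\tau(q)}(y_i-y_i')\leq\eps$ for all $i$. Then there are contractive columns $a,b$ over $Me$, whose length depends only on $n$, $\eps$ and $C$, such that $\|a^*x_ib-y_i\|\leq9\eps$ for all $i$.
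\end{proposition}

\begin{proof}
We may rescale $\tau$ so that $\tau(e)=1$, and replace each $y'$ by $ey'e$. Put $\Lambda=8nC\theta^{-2L}/\eps$, and for columns $a,b$ write $D(a,b)=\sum_j(a_ja_j^*+b_jb_j^*)$.

{\em Step 1: bounding $D(a,b)$.} In the real Hilbert space $L^2(eMe)^n\oplus L^2(M)_{sa}$ let $\mathcal C$ be the set of all pairs $(a^*xb,D(a,b))$, where $a,b$ are contractive columns over $Me$ of any finite length. This set is convex. Let
$$\mathcal D=\{(v,D):\ \|v_i-y_i\|\leq6\eps,\ 0\leq D\leq\Lambda,\ \tau(D)\leq\Lambda\},$$
a weakly compact convex set. We claim that the closure of $\mathcal C$ meets $\mathcal D$.

If not, we can separate the two sets. For $g\in L^2(M)_{sa}$ the supremum of $\tau(gD)$ over $\mathcal D$ is $\Lambda\int_0^1\mu_t(g_+)\,dt$. So we obtain $z_i\in L^2(eMe)$, $g\in L^2(M)_{sa}$ and $\gamma>0$ such that, for all $a,b$ as above,
\begin{multline}\label{sep}
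\re\sum_i\tau(z_ia^*x_ib)-\tau(gD(a,b))+\gamma\\
\leq\re\sum_i\tau(z_iy_i)-6\eps\sum_i\|z_i\|_1-\Lambda\int_0^1\mu_t(g_+)\,dt.
\end{multline}

Apply Lemma \ref{chain} with $p_m=\bigvee_i1(|z_i|>\mu_{\theta^m}(z_i))$, taking $W(m,m')$ empty for $m'>m+1$. Put $s_k=\theta^{(k+1)L}$ and $t_k=\eps s_k/C$. By (\ref{position}),
$$\|z_ie_k\|\leq\mu_{s_k}(z_i),\qquad\tau(e_k)\leq2n\theta^{-2L}s_k.$$
The projection $q_k=1(g_+>\mu_{t_k}(g_+))$ has trace at most $t_k$. Let $y^{(k)}\prec q_k^\perp xq_k^\perp$ be given by the hypothesis. Then $y_i-y_i^{(k)}$ is the sum of an element of norm at most $\eps$ and an element of $L^1$-norm at most $2\eps s_k$. We have $\sum_k\|f_kz_if_k\|_1\leq\|z_i\|_1$ by the Cauchy--Schwarz inequality, and $s_{k+1}\leq s_k/2$. Therefore
$$\sum_k|\tau(f_kz_if_k(y_i-y_i^{(k)}))|\leq\eps\|z_i\|_1+2\eps\sum_ks_k\mu_{s_k}(z_i)\leq5\eps\|z_i\|_1.$$
Together with Lemma \ref{glue} this gives
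\begin{equation}\label{lower}
\re\sum_i\sum_k\tau(z_if_ky_i^{(k)}f_k)\geq\re\sum_i\tau(z_iy_i)-6\eps\sum_i\|z_i\|_1.
\end{equation}

At the cost of changing the left side by less than $\gamma$, we may keep only finitely many $k$ and replace $y^{(k)}$ by $a_k^*xb_k$, where $a_k,b_k$ are contractive columns over $q_k^\perp M$. Stack the columns $a_kf_k$ into one contractive column $a$, and the columns $b_kf_k$ into $b$. The operator $D(a_kf_k,b_kf_k)$ is supported under $q_k^\perp$ and has trace at most $2\tau(e_k)$. Hence
$$\tau(gD(a,b))\leq\sum_k2\tau(e_k)\mu_{t_k}(g_+)\leq\frac{\Lambda}{2}\sum_kt_k\mu_{t_k}(g_+)\leq\Lambda\int_0^1\mu_t(g_+)\,dt.$$
This and (\ref{lower}) contradict (\ref{sep}), which proves the claim.

So there are $(v,D)\in\mathcal D$ and a sequence of pairs $(a,b)$ along which $a^*x_ib\to v_i$ and $D':=D(a,b)\to D$ in $L^2$. Let $q=1(D'>2\Lambda)$. Then $\tau(q)\leq1$, because $\tau(D')\leq2$. Also $\tau(qD)\leq\Lambda\tau(q)\leq\tau(qD')/2$, whence
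$$\tau(qD')\leq2\tau(q(D'-D))\leq2\|D'-D\|_2\longrightarrow0.$$
Replacing $a,b$ by $q^\perp a,q^\perp b$ changes $a^*x_ib$ by at most $2\tau(qD')^{1/2}$ in $L^2$. Consequently, for every $t>0$ there are contractive columns over $Me$ with
\begin{equation}\label{rows}
D(a,b)\leq2\Lambda,\qquad\mu_t(a^*x_ib-y_i)\leq7\eps.
\end{equation}

{\em Step 2: bounding the length.} Fix $\ell$ so that $\kappa:=(2\Lambda/\ell)^{1/2}\leq\eps/7$. Given $a,b$ as in (\ref{rows}), choose a projection $p\geq e$ of finite trace such that all their entries lie in $N=pMp$. In this step $x_i$ may be replaced by $px_ip$.

The algebra $N$ is the tensor product of an abelian algebra with $R$, and $R'\cap R^\omega$ contains the free group factor $L(\mathbb F_\infty)$. So the tracial ultrapower $N^\omega$ contains $N\vt L(\mathbb F_\infty)$, with $N$ embedded as the constant sequences.

We use the Fock space estimate of \cite{HP}. Realize a circular family in $L(\mathbb F_\infty)$ as $c_{jh}=\lambda_{jh}+\rho_{jh}^*$, where the $\lambda_{jh}$ and $\rho_{jh}$ are isometries with mutually orthogonal ranges. Define a column $A$ by
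$$A_h=\ell^{-1/2}\sum_ja_j\otimes c_{jh}\qquad(h=1,\ldots,\ell),$$
and define $B$ from $b$ in the same way. Write $A=A'+A''$ and $B=B'+B''$ according to the two terms of $c_{jh}$. Then $A',B'$ are contractive and $A'^*(x_i\otimes1)B'=a^*x_ib\otimes1$. Further, $A''^*A''=\ell^{-1}\sum_hT_hT_h^*$, where the operators $T_h=\sum_ja_j^*\otimes\rho_{jh}$ satisfy $T_h^*T_{h'}=\delta_{hh'}\sum_ja_ja_j^*\otimes1$. So $\|A''\|\leq\kappa$, and likewise $\|B''\|\leq\kappa$.

After division by $1+\kappa$, the columns $A,B$ are contractive and $\|A^*x_iB-a^*x_ib\|\leq6\kappa<\eps$ in $N^\omega$. Lift them to sequences of contractive columns over $Ne$ and take a suitable term. This gives contractive $A,B\in(Me)^\ell$ with $\mu_t(A^*x_iB-a^*x_ib)\leq\eps$. Therefore
\begin{equation}\label{measure}
\mu_{2t}(A^*x_iB-y_i)\leq8\eps,
\end{equation}
where $\ell$ does not depend on $t$.

{\em Step 3: from measure to norm.} By (\ref{measure}), for each $k\geq0$ there are contractive $a_k,b_k\in(Me)^\ell$ and a projection $p_{(k+1)L}\leq e$ of trace at most $n\theta^{(k+1)L}$ such that
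$$\|(a_k^*x_ib_k-y_i)p_{(k+1)L}^\perp\|\leq8\eps\qquad(i=1,\ldots,n).$$
Let the other $p_m$ be $0$. For $l\geq k+3$ let $W((k+1)L,(l-1)L)$ consist of the operators $c^*wc'$ in (\ref{cross}); there are at most $K$ of them. Let the remaining sets $W(m,m')$ with $m'>m+1$ be empty, and apply Lemma \ref{chain}.

By (\ref{position}), $e_k$ is orthogonal to $r_{(k+1)L}$. This projection dominates both $p_{(k+1)L}$ and the range of $c^*wc'e_l$. So Lemma \ref{glue} applies with $\delta=8\eps$ and gives columns of length $3\ell$.
\end{proof}

Call a map $\phi$ on $M$ {\em tame} if for every $\eps>0$ there is $C\geq1$ such that
\begin{equation}\label{tame}
\mu_{C\tau(q)}(\phi(x-q^\perp xq^\perp))\leq\eps
\end{equation}
for all contractions $x\in M$ and all projections $q$ of finite trace. For tame maps we can dispense with finiteness of the trace.

\begin{corollary}\label{cotame}
Every tame $Z$-linear complete contraction $\phi$ on $M$ belongs to $\peb{M}$.
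\end{corollary}

\begin{proof}
Fix $n$ and $\eps$. By (\ref{cs}) and (\ref{tame}), Proposition \ref{finite} applies to the pair $x'$, $e\phi(x')e$ for every tuple of contractions $x'$ and every $e$ of finite trace, always with the same length. This settles the case $\tau(1)<\infty$.

In general, let $x$ be a tuple of contractions and $y=\phi(x)$. For $q$ of finite trace, (\ref{tame}) shows that
$$\hat q=\bigvee_i1(|\phi(x_i-q^\perp x_iq^\perp)|>\eps)$$
has finite trace. We construct inductively projections $0=r_0\leq r_1\leq\cdots$ of finite trace, increasing to $1$, such that $r_{m+1}$ dominates the ranges of $y_ir_m$ and $y_i^*r_m$. Along the way we choose columns $a_k,b_k$ as follows.

Suppose that $r_{(k+1)L}$ has just been defined. Let $q_k$ be the supremum of the range projections of the entries of $wa_h$ and $wb_h$, for $h\leq k-3$ and $w\in\{1,x_i,x_i^*\}$. Apply Proposition \ref{finite} with $x'=q_k^\perp xq_k^\perp$ and $e=r_{(k+1)L}$. This gives contractive columns $a_k,b_k$ over $q_k^\perp Me$ with
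$$\|a_k^*x_ib_k-e\phi(q_k^\perp x_iq_k^\perp)e\|\leq9\eps.$$
Now $q_{k+3}$ is determined and has finite trace, and we require that $r_{(k+1)L+1}\geq\hat q_{k+3}$.

The tuple $y$ is tridiagonal for $d_m=r_{m+1}-r_m$. The associated projection $e_k$ lies under $r_{(k+1)L}$ and is orthogonal to $\hat q_k$. Hence $\|e_k(a_k^*x_ib_k-y_i)e_k\|\leq10\eps$. The choice of $q_l$ gives (\ref{cross}). So Lemma \ref{glue} approximates $y$ within $11\eps$.
\end{proof}

\begin{corollary}
Every trace preserving unital completely positive map $\phi$ on $R$ belongs to $\peb{R}$. The length needed to approximate it within $\eps$ on $n$ contractions depends only on $n$ and $\eps$.
\end{corollary}

\begin{proof}
Such a map is contractive on $L^2(R)$, and $\|x-q^\perp xq^\perp\|_2^2\leq2\tau(q)$ for contractions $x$. So (\ref{tame}) holds with $C=2/\eps^2$.
\end{proof}

A diffuse centre supplies enough ideals to force tameness.

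\begin{corollary}\label{diffuse}
If $Z$ has no minimal projections, then $M$ has the ECCAP.
\end{corollary}

\begin{proof}
Suppose that an ideal preserving complete contraction $\phi$ is not tame. Then there are $\eps>0$, contractions $x_m$ and projections $q_m$ of finite trace such that
$$p_m=1(|\phi(x_m-q_m^\perp x_mq_m^\perp)|>\eps)$$
satisfies $\tau(p_m)>m\tau(q_m)$. Take a maximal orthogonal family of nonzero central projections $c$ with $\tau(p_mc)\leq m\tau(q_mc)$, and let $c_m$ be the complement of its sum. Then $c_m\neq0$, and $\tau(p_mc)>m\tau(q_mc)$ for every nonzero central $c\leq c_m$.

We may assume that the $c_m$ are orthogonal. Indeed, shrink them so that $0<\nu(c_{m+1})<\nu(c_m)/3$ for a faithful normal state $\nu$ on $Z$, and then replace $c_m$ by $c_m(1-\bigvee_{l>m}c_l)$.

Put $x=\sum x_mc_m$, $q=\sum q_mc_m$ and $p=\sum p_mc_m$. By $Z$-linearity, $p=1(|\phi(x-q^\perp xq^\perp)|>\eps)$. So $p$ lies in the closed ideal generated by $q$. Being a projection, it lies in the algebraic ideal, say $p=\sum_{j=1}^ka_jqb_j$. Hence $\tau(pc_m)\leq k\tau(qc_m)$ for all $m$, which is false for $m\geq k$.

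Thus $\phi$ is tame, and Corollary \ref{cotame} applies.
\end{proof}

\section{Algebras of type III}

\begin{theorem}\label{three}
Let $M$ be an injective factor of type III. Every unital completely positive map $\Phi$ on $M$, normal or not, is a point norm limit of maps $x\mapsto v^*xv$ with $v\in M$ an isometry.
\end{theorem}

For nuclear $\Phi$ this holds on every unital simple purely infinite C$^*$-algebra, by \cite[Proposition 1.7]{KP}. We shall apply that result to infinitely many nuclear maps and then make the resulting operators almost orthogonal.

\begin{proof}
Fix a faithful normal state $\omega$. We use the following observation twice. If $g$ is a projection and $h_m\in gMg$ are positive, then the inverses $(g+h_1+\cdots+h_N)^{-1}$ in $gMg$ decrease to an operator $r$ with
\begin{equation}\label{res}
r^{1/2}h_mr^{1/2}\leq g\quad\mbox{for all }m,\qquad\omega(g-r)\leq\sum_m\omega(h_m).
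\end{equation}
If the last sum is less than $\omega(g)/2$, then $p=1(r>1/2)$ is nonzero and $\|ph_mp\|\leq2$ for all $m$.

Let $F=F^*$ be a finite set containing $1$, and let $\eps>0$. Let $(b_j)$ be a dense sequence in $B=C^*(\Phi(F))$. Consider the maps $\beta\alpha$, where $\alpha:M\to{\rm M}_N$ and $\beta:{\rm M}_N\to M$ are unital and completely positive. They form a convex set, whose point weak* closure contains $\Phi$ because $M$ is semidiscrete \cite{C}. Hence $\Phi$ is also in its point $\sigma$-strong closure. So we can choose such maps $\Psi_m$ for which
$$\Delta_m=\sum_{x\in F}|\Psi_m(x)-\Phi(x)|^2,\qquad h_m=m\sum_{j\leq m}b_j^*\Delta_mb_j$$
satisfy $\omega(h_m)\leq2^{-m}$.

Let $r_s$ be obtained from (\ref{res}) with $g=1$ and the tail $(h_m)_{m\geq s}$. Then $r_s\to1$ strongly, and $\|\Delta_m^{1/2}br_s\|\to0$ as $m\to\infty$, for all $b\in B$ and all $s$. Let $J$ be the ideal generated by the $r_s$ in the separable algebra $A=C^*(B,r_1,r_2,\ldots)$. It is the closed span of the products $br_sw$ with $b\in B$ and $w\in A$. Therefore
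\begin{equation}\label{egorov}
\|\Delta_m^{1/2}f\|\longrightarrow0\qquad(f\in J).
\end{equation}

Any approximate unit of $J$ tends strongly to $1$, since $r_s\to1$. As in \cite{Ar}, the square roots of successive differences of a suitable quasicentral approximate unit give positive elements $f_k\in J$ $(k\geq1)$ with $\sum f_k^2=1$ and $\|[f_k,\Phi(x)]\|\leq\eps2^{-k}$ for $x\in F$. By (\ref{egorov}) we can pick $\beta_k\alpha_k$ among the $\Psi_m$, factoring through ${\rm M}_{n_k}$, such that $\|(\beta_k\alpha_k(x)-\Phi(x))f_k\|\leq\eps2^{-k}$ on $F$. Then
\begin{equation}\label{series}
\Big\|\Phi(x)-\sum_kf_k\,\beta_k\alpha_k(x)f_k\Big\|\leq2\eps\qquad(x\in F).
\end{equation}

Put $\delta_{kl}=\eps2^{-k-l}/(n_kn_l)$. The algebra $M$ is simple and purely infinite. Apply \cite[Proposition 1.7]{KP} to $\iota_k\alpha_k$, where $\iota_k:{\rm M}_{n_k}\to M$ is a unital embedding. We obtain an isometry $s_k$ such that $u_{kj}=s_k\iota_k(e_{j1})$ and $g_k=\iota_k(e_{11})$ satisfy
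\begin{equation}\label{diag}
\|u_{ki}^*xu_{kj}-\alpha_k(x)_{ij}g_k\|\leq\delta_{kk}\qquad(x\in F).
\end{equation}

We claim that there are nonzero projections $p_k\leq g_k$ with
\begin{equation}\label{off}
\|p_ku_{ki}^*xu_{lj}p_l\|\leq\delta_{kl}\qquad(k\neq l,\ x\in F).
\end{equation}
Since $F=F^*$, it suffices to arrange this for $l>k$. We proceed by induction on $k$. Every nonzero projection in $M$ has nonzero subprojections tending strongly to $0$. So at stage $k$ we can replace each $g_l$, $l>k$, by a nonzero subprojection so small that the operators
$$h_l'=2\delta_{kl}^{-2}\sum_zg_kzg_lz^*g_k$$
satisfy $\sum_{l>k}\omega(h_l')<\omega(g_k)/2$. Here $z$ runs over the finitely many elements $u_{ki}^*xu_{lj}$. Our initial observation gives $0\neq p_k\leq g_k$ with $\|p_kh_l'p_k\|\leq2$, and so $\|p_kzg_l\|\leq\delta_{kl}$. Each $g_l$ is shrunk only finitely many times, so the claim follows.

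Choose isometries $t_k$ with $t_kt_k^*=p_k$. The matrix $[\beta_k(e_{ij})]$ is positive and $M$ is properly infinite, so there are contractions $c_{kj}\in M$ with $c_{ki}^*c_{kj}=\beta_k(e_{ij})$. Put $w_k=\sum_ju_{kj}t_kc_{kj}$. By (\ref{diag}) and (\ref{off}), for $x\in F$,
$$\|w_k^*xw_k-\beta_k\alpha_k(x)\|\leq\eps4^{-k},\qquad\|w_k^*xw_l\|\leq\eps2^{-k-l}\quad(k\neq l).$$
The case $x=1$ shows that the row $(w_k)$ is bounded, so $v=\sum w_kf_k$ converges strongly. By (\ref{series}), $\|v^*xv-\Phi(x)\|\leq3\eps$ on $F$. Since $1\in F$ and $\eps$ is arbitrary, we may replace $v$ by the nearby isometry $v|v|^{-1}$.
\end{proof}

\begin{corollary}\label{cothree}
Let $M$ be injective and of type III. Every $Z$-linear complete contraction $\phi$ on $M$ is a point norm limit of maps $x\mapsto a^*xb$ with $a,b\in M$ contractions. In particular, $M$ has the ECCAP.
\end{corollary}

\begin{proof}
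First let $M$ be a factor. Paulsen's off-diagonal technique and injectivity give a unital completely positive map $\Phi$ on ${\rm M}_2(M)$ with $\Phi(x\otimes e_{12})=\phi(x)\otimes e_{12}$. Apply Theorem \ref{three}, and note that the $(1,2)$ entry of $v^*(x\otimes e_{12})v$ is $v_{11}^*xv_{22}$.

In general, write $M=\int^\oplus M_t\,d\nu(t)$, where almost all $M_t$ are injective factors of type III \cite{C}. Let $x\in M^n$ and $y=\phi(x)$. For scalar matrices $m_i$ and central projections $c$ we have
$$\Big\|\sum y_ic\otimes m_i\Big\|\leq\Big\|\sum x_ic\otimes m_i\Big\|.$$
Using a countable dense set of matrices, we see that $x_i(t)\mapsto y_i(t)$ defines a complete contraction for almost every $t$. It extends to $M_t$ by injectivity. Given $\eps>0$, the factor case provides contractions $a(t),b(t)\in M_t$ with $\|a(t)^*x_i(t)b(t)-y_i(t)\|\leq\eps$. These are Borel conditions, so the measurable selection theorem yields the required $a,b\in M$.
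\end{proof}

\section{Obstructions and the classification}

The first obstruction comes from decomposable norms, as in \cite[Proposition 2.5]{Ma}. The additional point to check is that the maps involved preserve all norm closed ideals.

\begin{proposition}\label{inj}
If $M$ has the ECCAP, then $M$ is injective.
\end{proposition}

\begin{proof}
The ECCAP passes to direct summands. So suppose that $M$ is not injective and is of type II or of type III. In type II let $e$ be a finite projection with central support $1$, and in type III let $e=1$. Then $eMe$ is not injective. By Haagerup's theorem \cite[Theorem 2.1]{H} there is a complete contraction $T:\ell_\infty^n\to eMe$ with $\|T\|_{\rm dec}>1$.

Split $e$ into equivalent projections $p_1,\ldots,p_n$, and identify the centre of $p_jMp_j$ with $Z$. Let $E_j(x)\in Z$ be the image of $p_jxp_j$ under a conditional expectation onto this centre; in type II we use the centre valued trace. The map
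$$\phi(x)=\sum_jE_j(x)T(\delta_j)$$
is completely contractive. Indeed, it is the composition of the unital completely positive map $(E_j):M\to\ell_\infty^n\otimes Z$, the map $T\otimes{\rm id}$, and multiplication.

To see that $\phi$ preserves ideals, we show that $E_j(x)e$ lies in the ideal generated by $x$. In type II this follows from Dixmier's averaging theorem. In type III let $\delta>0$ and $c=1(|E_j(x)|>\delta)$. Then $\|xc'\|>\delta$ for every nonzero central $c'\leq c$. So $1(|x|>\delta)c$ has central support $c$ and is therefore equivalent to $c$. Thus $c$ lies in the ideal, and so does $E_j(x)$ because $\delta$ is arbitrary.

By \cite[Corollary 2.3(i)]{Ma}, every element of $\peb{M}$ has decomposable norm at most $1$ as a map into $M^{**}$. The same then holds as a map into $M$, by the canonical homomorphism $M^{**}\to M$. Since $\phi(p_j)=T(\delta_j)$, it follows that $\phi\notin\peb{M}$.
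\end{proof}

The second obstruction is that an operator of length $\ell$ can increase the trace of a support projection by at most a factor $\ell$. We detect this by Wassermann's method of isolating representations of a group with property (T) \cite{W2}.

\begin{proposition}\label{semifinite}
Every infinite dimensional semifinite factor $M$ admits a normal, ideal preserving, completely positive contraction which is not a point norm limit of any net of elementary operators with bounded completely bounded norms.
\end{proposition}

\begin{proof}
Let $\pi_m:\Gamma\to{\rm M}_{d_m}$ $(m\geq1)$ be inequivalent irreducible unitary representations of $\Gamma={\rm SL}_3(\mathbb Z)$. Choose two sequences $(p_m)$ and $(q_m)$, each consisting of orthogonal projections, with $\tau(q_m)=m\tau(p_m)$. If $M$ is finite, take $\tau(1)=1$ and $\tau(q_m)=2^{-m}$. Otherwise take $\tau(p_m)=d_m$, using the usual trace in type I.

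Choose unital embeddings $\alpha_m:{\rm M}_{d_m}\to p_mMp_m$ and $\beta_m:{\rm M}_{d_m}\to q_mMq_m$. Let $E_m:M\to{\rm M}_{d_m}$ be compression by $p_m$, followed by the trace preserving expectation onto the range of $\alpha_m$ and by $\alpha_m^{-1}$. Put $\phi=\sum\beta_mE_m$.

If $M$ is finite, it is simple, so $\phi$ preserves ideals. If $M$ is infinite, let $\mathcal K$ be the ideal generated by the finite projections. For a finite projection $e$ we have $\|E_m(e)\|\leq\tau(p_me)\to0$. Hence $\phi(e)\in\mathcal K$, and by positivity $\phi(\mathcal K)\subseteq\mathcal K$. Any other nonzero ideal contains an infinite projection, hence contains $\sum q_m$ and the range of $\phi$.

Suppose that $\phi$ is a limit of elementary operators with completely bounded norms at most $c$, and let $0<\delta<1/(c+2)$. By property (T), $C^*(\Gamma)$ contains a projection which acts in every representation as the projection onto the invariant vectors \cite[Section 17.2]{BO}. Let $h\in\mathbb C\Gamma$ be within $\delta$ of it. Put $u_g=\sum_m\alpha_m(\pi_m(g))$, so that $\phi(u_g)=\sum_m\beta_m(\pi_m(g))$. Choose an elementary $\psi$, of length $\ell$ say, with
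$$\|\psi\|_{\rm cb}\leq c,\qquad\sum_g|h(g)|\,\|\psi(u_g)-\phi(u_g)\|\leq\delta.$$

Fix $m$ and let $t=\sum_gh(g)u_g\otimes\overline{\pi_m(g)}$. By Schur's lemma, $\pi_k\otimes\overline{\pi_m}$ has no nonzero invariant vectors for $k\neq m$, while for $k=m$ the projection $P_0$ onto them has rank one. Hence $t$ is within $\delta$ of $P=(\alpha_m\otimes{\rm id})(P_0)$, and $(\phi\otimes{\rm id})(t)$ is within $\delta$ of $Q=(\beta_m\otimes{\rm id})(P_0)$. Therefore
$$\|Q-(\psi\otimes{\rm id})(P)\|\leq(c+2)\delta<1.$$
So $Q$ is subequivalent to the range projection of $(\psi\otimes{\rm id})(P)$, whose trace is at most $\ell$ times that of $P$. But the trace of $Q$ is $m$ times that of $P$. For $m>\ell$ this is a contradiction.
\end{proof}

\begin{theorem}\label{main}
Let $M$ be a von Neumann algebra with separable predual.

(i) If $M$ has no type I part, then $M$ has the ECCAP if and only if it is injective and no direct summand of $M$ is a type II factor.

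(ii) If $M$ is a factor, then $M$ has the ECCAP if and only if it is finite dimensional, or injective and of type III.
\end{theorem}

\begin{proof}
A finite direct sum has the ECCAP exactly when each summand does. So necessity follows from Propositions \ref{inj} and \ref{semifinite}. For sufficiency in (i), the centre of the type II part has no minimal projections, and Corollaries \ref{diffuse} and \ref{cothree} apply. For (ii) it remains only to note that every linear map on a matrix algebra is elementary.
\end{proof}

\begin{example}
The finite algebra $M=L^\infty[0,1]\vt R$ has the ECCAP. It is not nuclear, since nuclear von Neumann algebras are subhomogeneous \cite{W1}. Its quotient by a maximal ideal is a finite factor \cite[V.5.2]{T}, which is infinite dimensional because it contains unital copies of all matrix algebras. By Proposition \ref{semifinite} this quotient lacks the ECCAP. This answers both questions of \cite{Ma}.

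Next let $M$ be an injective factor of type III. Every completely positive map $V$ on $M$ has the form $V(1)^{1/2}\Phi(\cdot)V(1)^{1/2}$ with $\Phi$ unital and completely positive. By Theorem \ref{three}, $V$ is approximately inner, although $M$ is not nuclear. This answers \cite[Question 4.4]{KR}.

Finally, $R$ is a simple injective C$^*$-algebra without the ECCAP.
\end{example}

Step 2 of Proposition \ref{finite} relies on central sequences in $R$, and we do not know a substitute for it in type I.

\smallskip
{\em Problem.} Does $\prod_N{\rm M}_N$ have the ECCAP? Can every trace preserving unital completely positive map on ${\rm M}_N$ be approximated within $\eps$, on $n$ given contractions, by an element of $\eh{{\rm M}_N}$ whose length depends only on $n$ and $\eps$?

\end{document}
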